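\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\medbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Small critical graphs and unequal lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with chromatic number $k$ is ``strongly chromatic-choosable'' if it can be coloured from any lists of size $k-1$ that are not all the same. Fiujlaali and McDonald conjectured that every odd antihole has this property.

We prove their conjecture, and show that the property holds for every vertex-critical graph with chromatic number $k$ and at most $2k-1$ vertices. The main step is a version of the Noel--Reed--Wu theorem (Ohba's conjecture) in which the lists have one colour fewer than the chromatic number.
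\end{abstract}

\section{Introduction}

All our graphs are finite, with no loops or parallel edges. A {\em list assignment} $L$ for a graph $G$ gives each vertex $v$ a finite set $L(v)$ of colours, and $G$ is {\em $L$-colourable} if it has a proper colouring in which each vertex gets a colour from its own list. If $\chi(G)=k$, then $G$ cannot be coloured when all the lists are the same set of $k-1$ colours. Following Kaul and Mudrock~\cite{KM}, we say that $G$ is {\em strongly chromatic-choosable} if this is the only way to fail; that is, $G$ is $L$-colourable whenever the lists have size $k-1$ and are not all equal. The idea comes from the ``strong critical'' graphs of Stiebitz, Tuza and Voigt~\cite{STV}.

An {\em odd hole} is an induced cycle of odd length at least five, and an {\em odd antihole} is the complement of one. Odd holes are easily seen to be strongly chromatic-choosable. Fiujlaali and McDonald~\cite{FM} proposed that the same holds for the other minimal imperfect graphs:

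\begin{thm}\label{conj}
{\bf Conjecture:} Every odd antihole is strongly chromatic-choosable.
\end{thm}

A graph $G$ is {\em $k$-critical} if $\chi(G)=k$ and $\chi(G\setminus v)<k$ for every vertex $v$. The antihole with $2k-1$ vertices is $k$-critical, and we will show that nothing else about it matters:

\begin{thm}\label{main}
Every $k$-critical graph with at most $2k-1$ vertices is strongly chromatic-choosable.
\end{thm}

This implies \ref{conj}. It also shows that every critical graph with no stable set of size three is strongly chromatic-choosable, whatever its size. Criticality is necessary: if $\chi(G\setminus v)=\chi(G)\ge 2$, we can give all vertices but $v$ the same list. Some bound on the number of vertices is needed too, because the join of two long odd cycles is $6$-critical and contains a large complete bipartite subgraph, and so has large choice number~\cite{ERT}. We do not know whether the bound $2k-1$ is best possible.

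A graph $H$ is {\em hypomatchable} if $H\setminus v$ has a perfect matching for every vertex $v$. The closest earlier results seem to be the following.
\begin{itemize}
\item Complete graphs and odd cycles are strongly chromatic-choosable, and the property is preserved under taking the join with a complete graph~\cite{KM,STV}.
\item If $G$ has $2k-1$ vertices and its complement is hypomatchable, then $G$ can be coloured from lists of size $k-1$, not all equal, provided that the lists use only $k$ colours in total~\cite{FM}. Fiujlaali and McDonald suggested that the proviso is unnecessary, and we confirm this in \ref{hypo}.
\item If \ref{conj} is true, then a $k$-critical graph with no odd hole and with maximum degree $\Delta$ cannot properly contain an odd antihole of length $2(\Delta-k)+7$~\cite{FM}. This was the motivation for \ref{conj}.
\end{itemize}

We will use the theorem of Noel, Reed and Wu~\cite{NRW}, conjectured by Ohba~\cite{Ohba}, that choice number equals chromatic number for graphs $G$ with at most $2\chi(G)+1$ vertices. By adding edges, it can be put in this form:

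\begin{thm}\label{NRW}
If $G$ is $r$-colourable and has at most $2r+1$ vertices, then $G$ is $L$-colourable whenever all lists have size at least $r$.
\end{thm}

Most of our work goes into finding out what remains of \ref{NRW} when the graph needs one more colour. Let $K$ be a complete multipartite graph with $m+1$ parts. A vertex that forms a part by itself is a {\em singleton}, and a part with at least two vertices is {\em big}. A list assignment $L$ for $K$ is {\em admissible} if every list has size at least $m$, and the union of the lists of the singletons has size at least $m+1$. We write $C(L)$ for the union of all the lists.

\begin{thm}\label{multi}
Let $K$ be a complete multipartite graph with $m+1$ parts and $n\le 2m+1$ vertices, and let $L$ be admissible. If $K$ is not $L$-colourable, then $n=2m+1$. If in addition some part has at least three vertices, then
\begin{itemize}
\item all big parts have the same size;
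\item every vertex in a big part has a list of size exactly $m$; and
\item in each big part, every colour of $C(L)$ is missing from exactly one list.
\end{itemize}
\end{thm}

In particular, with at most $2m$ vertices and lists of size $m$, there is a colouring unless the singletons all have the same list. This fails with $2m+1$ vertices. For $m\ge 2$, take $m$ singletons and one part of size $m+1$, draw all lists from a set of $m+1$ colours, and give the vertices of the big part distinct lists of size $m$. The big part then needs two colours, which leaves too few for the singletons.

Let us outline the argument. The proof of \ref{multi} adapts the method of~\cite{NRW}, and the notion of a frequent colour, the greedy procedure in \ref{few}, and the device of enlarging the lists of singletons all come from that paper. A colour is ``frequent'' if it lies in many lists, and it turns out that a frequent colour can be given to any one vertex, in its list or not, because the damage can be repaired with Hall's theorem. We show that $m+1$ frequent colours are enough to colour $K$. Admissibility lets us manufacture that many, provided that there are as many frequent colours as big parts, and a count shows that there are. The new points are this use of admissibility, and the analysis of the extremal case $n=2m+1$.

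If a critical graph has disconnected complement, then it has an optimal colouring in which two vertices with different lists are colour classes, so \ref{multi} applies; and the freedom to choose these two vertices rules out the extremal case. If the complement is connected, it is hypomatchable, and we argue with alternating paths instead.

\section{Frequent colours}

We prove \ref{multi} by induction on $n$. Throughout this section and the next, $K$ is a complete multipartite graph with $m+1$ parts and $n\le 2m+1$ vertices, and we assume that \ref{multi} holds for all graphs with fewer vertices. Let $K$ have $s$ singletons and $b$ big parts, so $s+b=m+1$. If $b=0$ then Hall's theorem shows that $K$ is $L$-colourable for every admissible $L$, so we assume that $b\ge1$. A colour is {\em common} to a set of vertices if it belongs to all their lists.

\begin{thm}\label{pot}
Let $L$ be admissible, and suppose that no big part has a common colour. Then the union $B$ of the lists of the vertices in big parts has size at least $m+b$. If $|C(L)|=m+b$, then $n=2m+1$ and the three bullets of \ref{multi} hold.
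\end{thm}
\Proof
Let $P$ be a smallest big part, and $p=|P|$. Then $b(p-1)\le n-m-1\le m$. Each colour lies in at most $p-1$ of the lists of vertices of $P$, so $(p-1)|B|\ge pm$. Hence
$$|C(L)|\ge |B|\ge m+\frac{m}{p-1}\ge m+b.$$
If $|C(L)|=m+b$, we have equality throughout. Then $n=2m+1$, and every big part has size $p$ and could have been chosen as $P$. Equality in the count of lists gives the other two bullets. This proves \ref{pot}.~\bbox

Let us say that $L$ is {\em bad} if
\begin{itemize}
\item $L$ is admissible, and $K$ is not $L$-colourable;
\item no big part has a common colour; and
\item $|C(L)|>m+b$.
\end{itemize}
Our goal is to show that there is no bad list assignment. When $L$ is bad, we write $C=C(L)$ and $\gamma=n-|C|$. The first step is a standard argument, due to Kierstead~\cite{Kierstead} and to Reed and Sudakov~\cite{RS}.

\begin{thm}\label{inject}
Let $L$ be bad. There is an injection $h:C\rightarrow V(K)$ with $c\in L(h(c))$ for each $c\in C$; and $1\le \gamma<s$.
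\end{thm}
\Proof
Suppose there is no such $h$. By Hall's theorem there is a minimal set $T\subseteq C$ such that $|W|<|T|$, where $W$ is the set of vertices whose lists meet $T$. Then $W\ne\emptyset$. For $c\in T$, minimality implies that $T\setminus\{c\}$ can be matched into $W$, and hence onto $W$; so $W$ can be coloured from its lists with distinct colours in $T$.

The graph $K\setminus W$ is $L$-colourable. Indeed, if it has at most $m$ parts this follows from \ref{NRW}. Otherwise it contains all the singletons of $K$ and has at most $2m$ vertices, and we can apply the inductive hypothesis. Since the lists of $K\setminus W$ avoid $T$, it follows that $K$ is $L$-colourable, a contradiction.

So $h$ exists. It is not a bijection, since its inverse would be a colouring from the lists, and so $\gamma\ge1$. Finally, $\gamma\le (2m+1)-(m+b+1)=s-1$. This proves \ref{inject}.~\bbox

A colour in $C$ is {\em frequent} if either it is missing from at most $m$ lists, or it belongs to the lists of more than $\gamma$ singletons. If $f:V(K)\rightarrow C$ is a proper colouring, a vertex $v$ is {\em wrong} if $f(v)\notin L(v)$. We call $f$ a {\em near-colouring} if no wrong vertex shares its colour with another vertex.

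\begin{thm}\label{near}
Let $L$ be bad, and let $f$ be a near-colouring. Then there are a wrong vertex $v$ and a set $N\subseteq C$ such that
\begin{itemize}
\item $L(v)\subseteq N$ and $f(v)\notin N$;
\item $f(v)$ is missing from more than $|N|$ lists; and
\item all but at most $\gamma$ singletons have lists included in $N$.
\end{itemize}
In particular, $f(v)$ is not frequent.
\end{thm}
\Proof
Let $h$ be as in \ref{inject}. If some $c\in C$ is unused, recolour $h(c)$ with $c$. The result is a near-colouring, and each of its wrong vertices was wrong before and has kept its colour. This operation increases the number of colours $c$ with $f(h(c))=c$, so by repeating it we may assume that $f$ uses every colour in $C$. Hence at most $n-|C|=\gamma$ colour classes have more than one vertex.

For a set $S$ of colour classes, let $N(S)$ be the set of colours that are common to some member of $S$. Choose $S$ with $|S|-|N(S)|$ maximum, and let $N=N(S)$. Since $K$ is not $L$-colourable, Hall's theorem gives $|S|>|N|$. So some class in $S$ has its $f$-colour outside $N$, and this class is $\{v\}$ for some wrong vertex $v$. The first bullet follows. Every class in $S$ contains a vertex whose list misses $f(v)$, and this gives the second.

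Suppose that more than $\gamma$ singletons form classes that are not in $S$. By the choice of $S$ and Hall's theorem, the classes not in $S$ can be given distinct colours outside $N$, each common to its class. Let $\ell\le\gamma$ be the number of classes in $S$ with more than one vertex. These contain no wrong vertices, so their $f$-colours lie in $N$, and we let them keep these colours.

Let $W$ be the set of vertices that remain. Then $W$ meets at most $m-\gamma\le m-\ell$ parts, and $|W|\le n-2\ell\le 2(m-\ell)+1$. Every vertex of $W$ is a class in $S$, so its list is included in $N$, and contains at least $m-\ell$ colours that we have not used. By \ref{NRW} we can complete the colouring from the lists, a contradiction. This gives the third bullet.

Finally, since $|N|\ge m$, the colour $f(v)$ is missing from more than $m$ lists; and since $f(v)\notin N$, it lies in the lists of at most $\gamma$ singletons. This proves \ref{near}.~\bbox

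\begin{thm}\label{few}
If $L$ is bad, then at most $m$ colours are frequent.
\end{thm}
\Proof
Suppose that $F$ is a set of $m+1$ frequent colours. Since $L$ is bad, $|C\setminus F|\ge b$. We will find a near-colouring in which all wrong vertices have colours in $F$, contrary to \ref{near}.

Choose $U\subseteq V(K)$ that can be properly coloured from its lists using only colours in $C\setminus F$, with $|U|$ maximum, and subject to that, meeting as many big parts as possible. Fix such a colouring of $U$. If some $c\in C\setminus F$ is unused, then $h(c)\in U$ by maximality, and we may recolour $h(c)$ with $c$. So, as before, we may assume that every colour in $C\setminus F$ is used.

Let $R_1,\ldots,R_{m+1}$ be the sets $P\setminus U$, for the parts $P$ of $K$, in order of nonincreasing size. Choose $i\ge 0$ maximum such that there are distinct $c_1,\ldots,c_i\in F$ with $c_j$ common to $R_j$ for $1\le j\le i$, and give $R_j$ the colour $c_j$ for each such $j$. Let $T=R_{i+1}\cup\cdots\cup R_{m+1}$. If $|T|\le m+1-i$, we obtain the desired near-colouring by giving the vertices of $T$ distinct unused colours from $F$. So we may assume that $|T|\ge m+2-i$.

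Let $R=R_{i+1}$ and $\rho=|R|$; then $\rho\ge2$, and $R$ is included in a big part $P$. Define
$$\mu=\sum_{x\in R}|F\setminus L(x)|.$$
By the maximality of $i$, none of the unused colours of $F$ is common to $R$, and so $\mu\ge m+1-i$.

\claim{1}{$|U|\ge \mu-\rho+1$.}
For $c\in C\setminus F$, let $Y_c$ be the nonempty set of vertices in $U$ with colour $c$, and let $J_c$ be the set of vertices in $R$ whose lists contain $c$. We could use $c$ on $J_c$ instead of $Y_c$, and so $|Y_c|\ge |J_c|$. Since $|L(x)|\ge |F|-1$ for each $x$,
$$|U|=\sum_{c\in C\setminus F}|Y_c|\ge \sum_{c\in C\setminus F}|J_c|=\sum_{x\in R}|L(x)\setminus F|\ge \mu-\rho.$$
Suppose that equality holds. Then $|J_c|=|Y_c|\ge 1$ for each $c\in C\setminus F$. No $Y_c$ is included in $P$, since otherwise we could add $J_c$ to $U$; and therefore $U\cap P=\emptyset$. Now $(U\setminus Y_c)\cup J_c$ has the same size as $U$, and meets $P$. From the choice of $U$, there is a big part $P_c\ne P$ with $U\cap P_c=Y_c$. The parts $P_c$ are all different, so $|C\setminus F|\le b-1$, a contradiction. This proves (1).

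\medskip

From (1),
$$n\ge |U|+i\rho+|T|\ge (m+2-i-\rho)+i\rho+(m+2-i)=2m+2+(i-1)(\rho-2).$$
Since $n\le 2m+1$, it follows that $i=0$. Also $\mu<|U|+\rho\le n<2|F|$, so some colour in $F$ is missing from at most one of the lists of vertices of $R$. Give this colour to $\rho-1$ vertices of $R$ whose lists contain it. The number of uncoloured vertices is now
$$n-|U|-(\rho-1)\le (2m+1)-(m+2-\rho)-(\rho-1)=m,$$
and we can give them distinct colours from the remaining $m$ members of $F$. This is the desired near-colouring, and proves \ref{few}.~\bbox

\section{Counting}

We keep the notation and hypotheses of the previous section.

\begin{thm}\label{nobad}
There is no bad list assignment for $K$.
\end{thm}
\Proof
Suppose that $L$ is bad. Adding a colour of $C$ to the list of a singleton preserves all the conditions for being bad, except perhaps that $K$ is not $L$-colourable. So we may assume that every such addition makes $K$ colourable. Consequently, if $v$ is a singleton and $c\in C\setminus L(v)$, there is a near-colouring in which $v$ has colour $c$ and is the only wrong vertex. Let $F$ be the set of frequent colours. From \ref{near} we deduce:

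\claim{1}{$F$ is included in the list of every singleton.}
Next we claim:

\claim{2}{$|F|\le b-1$.}
Suppose that $F_0\subseteq F$ with $|F_0|=b$, and let the singletons be $v_1,\ldots,v_s$. The sets $L(v_i)\setminus F_0$ have size at least $m-b=s-1$, and since $L$ is admissible, their union has size at least $s$. So there are distinct colours $c_i\in L(v_i)\setminus F_0$ for $1\le i\le s$. Let $F_1=F_0\cup\{c_1,\ldots,c_s\}$; thus $|F_1|=m+1$.

Let $B$ be as in \ref{pot}. We may assume that $|B\cup F_1|>m+b$. For if not, then since $|C|>m+b$, there is a colour $c\in C\setminus (B\cup F_1)$. It belongs to some $L(v_i)$, and we may replace $c_i$ by $c$; and then $|B\cup F_1|>|B|\ge m+b$.

Let $L'$ be obtained from $L$ by changing the list of every singleton to $F_1$. If $K$ is not $L'$-colourable, then $L'$ is bad. But then by \ref{inject} applied to $L'$, all $m+1$ colours of $F_1$ are frequent with respect to $L'$, contrary to \ref{few}. So $K$ is $L'$-colourable.

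In such a colouring the singletons use $s$ colours of $F_1$, so at most $b$ colours of $F_1$ appear in big parts. Hence the number of colours $c_i$ that appear in big parts is at most the number of colours of $F_0$ that do not. Now recolour the singletons, giving $v_i$ the colour $c_i$ if that does not appear in a big part, and giving the other singletons distinct colours of $F_0$ that do not appear in big parts. By (1), this shows that $K$ is $L$-colourable, a contradiction. This proves (2).

\medskip

By (2), some colour is not frequent. Choose such a colour $c_0$ that belongs to as many lists as possible, say $\phi$ of them, and let $d=n-m-1-\phi$. Since $c_0$ is missing from more than $m$ lists, $d\ge0$.

\claim{3}{$m(d+\gamma)\le (b-1)s$.}
Every colour lies in at most $n-b$ lists, since no big part has a common colour; and those not in $F$ lie in at most $\phi$. Moreover $n-b-\phi=s+d$ and $\phi\le m-d$. Adding up the sizes of all the lists, we find that
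$$nm\le |C|\phi+|F|(n-b-\phi)\le (n-\gamma)(m-d)+(b-1)(s+d).$$
This rearranges to $d(n-\gamma-b+1)+\gamma m\le (b-1)s$. Since $n-\gamma=|C|>m+b$, this proves (3).

\claim{4}{$s(s-2\gamma)\le \gamma d$.}
We may assume that $s\ge 2\gamma$. Since $c_0$ is not frequent and $\gamma<s$, there is a singleton $v$ with $c_0\notin L(v)$. Apply \ref{near} to a near-colouring in which $v$ has colour $c_0$ and is the only wrong vertex. We obtain a set $N$ with $|N|\le n-\phi-1=m+d$, and a set $X$ of at least $s-\gamma$ singletons with lists included in $N$. By (1), $F\subseteq N$. Each colour in $N\setminus F$ lies in the lists of at most $\gamma$ members of $X$, and so
$$|X|m\le |X||F|+\gamma(m+d-|F|),$$
that is, $(|X|-\gamma)(m-|F|)\le\gamma d$. But $|X|-\gamma\ge s-2\gamma$, and $m-|F|\ge s$ by (2). This proves (4).

\claim{5}{$m\ge 3$ and $|C|=2m$; and $K$ has two singletons, one part of size three, and $m-2$ parts of size two.}
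Suppose that no part has size two. Then $2b\le n-m-1\le m$, and so $d+\gamma<s/2$ by (3). Hence $s(s-2\gamma)>2ds\ge \gamma d$, contrary to (4).

So some part has size two. Its two lists are disjoint, and so $|C|\ge 2m$. Since $\gamma\ge1$, it follows that $|C|=2m$, $n=2m+1$ and $\gamma=1$. As $b-1<m$, (3) gives $d\le s-2$. Then (4) gives $s(s-2)\le s-2$, and therefore $s=2$. Thus the $m-1$ big parts contain $2m-1$ vertices in total, and one of them has size two. This proves (5).

\medskip

Let $u,v$ be the singletons, let $A=L(u)\cup L(v)$, and let $P$ be the part of size three. Say a colour is {\em shared} if it lies in exactly two of the three lists of $P$. Since $|C|=2m$ and $P$ has no common colour, at least $m\ge 3$ colours are shared.

\claim{6}{If $c$ is shared, and $z$ is the vertex of $P$ with $c\notin L(z)$, then $|A|=m+1$, $c\in A$, and $L(z)=A\setminus\{c\}$.}
Give the colour $c$ to the two vertices of $P\setminus \{z\}$. The other $2m-1$ vertices cannot be given distinct colours from their lists that avoid $c$. So there is a set $Y$ of them such that $|Z|<|Y|$, where $Z$ is the set of colours different from $c$ in their lists.

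If $Y$ includes a part of size two, then $|Z|=2m-1\ge |Y|$, which is impossible. So $Y$ contains at most $m-2$ vertices other than $u,v,z$. Since $|Y|>|Z|\ge m-1$, it follows that $Y$ contains $z$ or both of $u,v$. In either case $|Z|\ge m$. Hence $|Y|=m+1$, $Y$ contains all of $u,v,z$, and $|Z|=m$. Thus $Z=L(z)$ and $A\setminus\{c\}\subseteq L(z)$. Since $|A|\ge m+1$, this proves (6).

\medskip

By (6), different shared colours are missing from different lists of $P$. There are at least three shared colours, so each of the three lists of $P$ is obtained from $A$ by deleting one colour. But $|A|\ge 4$, and so $P$ has a common colour, a contradiction. This proves \ref{nobad}.~\bbox

\noindent{\bf Proof of \ref{multi}.}\ \
Let $L$ be admissible, and suppose that $K$ is not $L$-colourable. We may assume that either $n\le 2m$ or some part has at least three vertices, since otherwise there is nothing to prove.

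Suppose that $c$ is common to a big part $P$. Delete $P$, and remove $c$ from all lists. The new lists are admissible for the new graph (with $m$ replaced by $m-1$), and it cannot be coloured from them. By the inductive hypothesis $n-|P|=2m-1$, and so $|P|=2$ and $n=2m+1$. Hence some part $Q\ne P$ has at least three vertices. By the inductive hypothesis again, all the new lists of vertices of $Q$ have size exactly $m-1$, and so $c$ is common to $Q$. But then the same argument applied to $Q$ shows that $|Q|=2$, a contradiction.

So no big part has a common colour. By \ref{nobad}, $|C(L)|\le m+b$, and the result follows from \ref{pot}. This proves \ref{multi}.~\bbox

\section{Hypomatchable complements}

Now we turn to graphs, such as odd antiholes, whose complements are hypomatchable. Here we give the same colour to some nonadjacent pairs, and distinct colours to all the other vertices. This approach goes back to Erd\H{o}s, Rubin and Taylor~\cite{ERT}, and is also used in~\cite{FM}. We need two lemmas.

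\begin{thm}\label{hall}
Let $r\ge 0$, and let $A_0,A_1,B_1,\ldots,A_r,B_r$ be sets of size at least $r$, with $A_i\cap B_i=\emptyset$ for $1\le i\le r$. If they have no system of distinct representatives, then either
\begin{itemize}
\item $|A_0|=r$, and $A_0\in\{A_i,B_i\}$ for $1\le i\le r$; or
\item the union of all $2r+1$ sets has size exactly $2r$.
\end{itemize}
\end{thm}
\Proof
By Hall's theorem, some $t\ge 1$ of the sets have union of size less than $t$. If they include both $A_i,B_i$ for some $i$, their union has size at least $2r$, so $t=2r+1$ and the second bullet holds. If not, then $t\le r+1$ and their union has size at least $r$; so $t=r+1$, these sets are all equal and of size $r$, and the first bullet holds. This proves \ref{hall}.~\bbox

\begin{thm}\label{alt}
Let $H$ be hypomatchable, let $u,v\in V(H)$ be distinct, and let $M$ be a perfect matching of $H\setminus u$. Then there is a path $p_0p_1\cdots p_{2t}$ of $H$ from $u$ to $v$, with $p_{2j-1}p_{2j}\in M$ for $1\le j\le t$.
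\end{thm}
\Proof
Let $M'$ be a perfect matching of $H\setminus v$, and take the component containing $u$ of the graph formed by the symmetric difference of $M$ and $M'$. This proves \ref{alt}.~\bbox

If we replace $M$ by its symmetric difference with the edge set of $p_0\cdots p_{2j}$, we obtain a perfect matching of $H\setminus p_{2j}$. We call this {\em switching to $p_{2j}$}.

\begin{thm}\label{hypo}
Let $G$ have $2m+1$ vertices, and suppose that its complement $H$ is hypomatchable. If all lists of $L$ have size $m$ and they are not all equal, then $G$ is $L$-colourable.
\end{thm}
\Proof
Suppose not. Since there are two different lists, $m\ge1$. To {\em colour an edge} of $H$ means to give both its ends the same colour, common to their lists.

\claim{1}{If $M$ is a perfect matching of $H\setminus u$, and $c$ is common to the ends of an edge of $M$, then $c\in L(u)$.}
Suppose that $c\notin L(u)$. Colour some edges of $M$ with distinct colours, one of which is $c$, choosing as many edges as possible. Let $D$ be the set of colours used, and let $r=m-|D|$ be the number of uncoloured edges of $M$. By maximality, the two ends of an uncoloured edge have no common colour outside $D$.

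Consider the sets $L(x)\setminus D$ for the $2r+1$ uncoloured vertices $x$. They have size at least $r$, and have no system of distinct representatives; and $|L(u)\setminus D|\ge r+1$. So by \ref{hall}, their union $X$ has size $2r$, and in particular $r\ge 1$. It follows that the lists of the two ends of each uncoloured edge both include $D$, and divide $X$ between them into two sets of size $r$.

By \ref{alt}, $u$ has a neighbour $w$ in $H$; let $ww'\in M$. If $ww'$ is coloured, we may move its colour to an uncoloured edge, without changing $D$, and all we have said applies to the new choice. So we may assume that $ww'$ is uncoloured. Since $L(u)$ contains more than $r$ colours of $X$, there exists $c'\in X\cap L(u)\cap L(w)$; and then $c'\notin L(w')$. Colour $uw$ with $c'$.

There remain $w'$ and $r-1$ edges of $M$. Apply \ref{hall}, with $r$ replaced by $r-1$, to their lists with $D\cup\{c'\}$ removed. The first outcome does not hold, since $w'$ still has $r$ colours. The second does not hold either, since the union of these lists has size $2r-1$. So the colouring can be completed, a contradiction. This proves (1).

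\claim{2}{If $c$ is common to the ends of an edge of $H$, then $c$ belongs to every list.}
Let $c\in L(x)\cap L(y)$, where $xy\in E(H)$, and suppose that $c\notin L(u)$. Let $M$ be a perfect matching of $H\setminus u$, and let $xx',yy'\in M$. By (1), $xy\notin M$, and $c$ belongs to neither of $L(x'),L(y')$. Let $p_0\cdots p_{2t}$ be a path from $u$ to $y$ as in \ref{alt}; thus $p_{2t-1}=y'$.

If $x$ is not on this path, switch to $y$ and then replace $xx'$ by $xy$. If $x=p_{2j}$ for some $j$, switch to $x$ and then replace $yy'$ by $xy$. If $x=p_{2j-1}$ for some $j$, take the symmetric difference of $M$ with the cycle formed by $p_{2j-1}\cdots p_{2t}$ and $xy$. In the three cases we obtain a perfect matching of $H\setminus x'$, $H\setminus y'$ or $H\setminus u$ respectively, containing $xy$. This contradicts (1), and so proves (2).

\claim{3}{There are a vertex $u$, a perfect matching $M$ of $H\setminus u$, and an edge $yz\in M$, such that $uy\in E(H)$ and $L(u)\ne L(z)$.}
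Choose two vertices with different lists, and a path $p_0\cdots p_{2t}$ between them as in \ref{alt}. There exists $j$ with $L(p_{2j})\ne L(p_{2j+2})$. Switch to $p_{2j}$, and let $u,y,z$ be $p_{2j},p_{2j+1},p_{2j+2}$. This proves (3).

\medskip

Let $D$ be the set of colours that belong to every list, and let $r=m-|D|$; thus $r\ge1$. Let $u,M,y,z$ be as in (3), and use $D$ to colour $m-r$ edges of $M$ different from $yz$. For each vertex $x$ let $L'(x)=L(x)\setminus D$. These sets have size $r$, and by (2) those at the two ends of any edge of $H$ are disjoint. In particular $L'(u)$ and $L'(z)$ are different, and both are disjoint from $L'(y)$. So $L'(u)$ equals neither $L'(y)$ nor $L'(z)$, and the union of these three sets has size at least $2r+1$. By \ref{hall}, the uncoloured vertices can be given distinct colours from the lists $L'$, a contradiction. This proves \ref{hypo}.~\bbox

\section{Critical graphs}

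We need a theorem of Stehl\'ik~\cite{Stehlik}, which extends one of Gallai~\cite{Gallai}:

\begin{thm}\label{stehlik}
Let $G$ be $k$-critical, with connected complement. For every vertex $v$, the graph $G\setminus v$ has a $(k-1)$-colouring in which every colour class has at least two vertices.
\end{thm}

Now we can prove \ref{main}, in the following form.

\begin{thm}\label{main2}
Let $G$ be $(m+1)$-critical, with at most $2m+1$ vertices. If all lists of $L$ have size $m$ and they are not all equal, then $G$ is $L$-colourable.
\end{thm}
\Proof
Suppose not, and let $H$ be the complement of $G$. If $H$ is connected, then by \ref{stehlik}, $G$ has exactly $2m+1$ vertices and $H$ is hypomatchable, contrary to \ref{hypo}. So $H$ is not connected.

\claim{1}{Let $u,v$ lie in different components of $H$, with $L(u)\ne L(v)$. Then $G$ is a spanning subgraph of a complete multipartite graph $K$ with $m+1$ parts, in which $u,v$ are singletons. Moreover, $K$ has $2m+1$ vertices; its big parts exist and all have the same size, at least three; and in each big part every colour of $C(L)$ is missing from exactly one list.}
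The graph $G$ is the join of two graphs $G_1,G_2$, containing $u,v$ respectively, and $\chi(G)=\chi(G_1)+\chi(G_2)$. Since $G$ is critical, deleting $u$ lowers $\chi(G_1)$, and deleting $v$ lowers $\chi(G_2)$. So $G$ has an $(m+1)$-colouring in which $\{u\}$ and $\{v\}$ are colour classes, and we take its classes to be the parts of $K$.

Now $L$ is admissible for $K$, and $K$ is not $L$-colourable; so by \ref{multi}, $K$ has $2m+1$ vertices. Since it has two singletons, some part has at least three vertices, and the remaining assertions follow from \ref{multi}. This proves (1).

\medskip

Since the lists are not all equal and $H$ is not connected, there is a pair of vertices to which (1) applies. Let $P$ be a big part of the resulting multipartite graph. Then $P$ lies in one component of $H$; let $v$ be a vertex in another. Choose $c\in C(L)\setminus L(v)$. By (1), there are distinct $u,x\in P$ whose lists contain $c$. They are nonadjacent in $G$.

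Since $L(u)\ne L(v)$, we may apply (1) again, to $u$ and $v$; let $K$ be the graph obtained. Let $Q$ be the part of $K$ that contains $x$. Then $Q$ is big, since otherwise we could merge the classes $\{u\}$ and $\{x\}$ and colour $G$ with $m$ colours. So $|Q|\ge3$, and there exists $y\in Q$ with $c\notin L(y)$.

Let $K'=K\setminus\{u,x\}$, and let $L'$ be obtained from $L$ by removing $c$ from every list. Then $K'$ is not $L'$-colourable, since otherwise we could colour $G$ by giving $c$ to $u$ and $x$. The graph $K'$ has $m$ parts and $2(m-1)+1$ vertices, and $L'$ is admissible for $K'$ because $|L'(v)|=m$. The vertex $y$ lies in a big part of $K'$, and $|L'(y)|=m>m-1$. So by \ref{multi}, no part of $K'$ has three or more vertices.

Consequently $Q$ is the only big part of $K$, and $|Q|=3$; and therefore $m=2$. Thus $K'$ is a three-vertex path with vertices $y',v,y$ in order, where $L'(y')\ne\emptyset$ and $|L'(v)|=|L'(y)|=2$. Colouring these three vertices in turn shows that $K'$ is $L'$-colourable, a contradiction. This proves \ref{main2}.~\bbox

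\end{document}
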